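\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}

\title{Carmichael Numbers with a Large Prime Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every prime factor of a Carmichael number $n$ is less than $\sqrt n$. We show that it can exceed $n^{\theta}$ for any $\theta<\frac38$, and that this happens in every short interval with the expected frequency. More precisely, there is $\delta>0$ such that for $x^{1-\delta}\leq h\leq x$, the number of Carmichael numbers between $x$ and $x+h$ with a prime factor greater than $x^\theta$ is $hx^{-\theta+o(1)}$. We also show that almost every prime $p$ divides a Carmichael number less than $p^{8/3+\epsilon}$. Both results pass the square-root barrier, which corresponds to the exponents $\frac13$ and $3$.
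\end{abstract}

\section{Introduction}
By Korselt's criterion \cite{Ko}, the Carmichael numbers are the square-free composite integers $n$ such that $p-1\mid n-1$ for each prime $p\mid n$. Alford, Granville, and Pomerance \cite{AGP} showed that there are infinitely many, and asked whether they satisfy Bertrand's postulate and whether a fixed prime can divide infinitely many of them. Larsen answered both questions. He found Carmichael numbers in $[x,x+x/(\log x)^{1/2-\epsilon}]$ for all large $x$ \cite{La1}, and he proved that every odd prime has infinitely many Carmichael multiples \cite{La2}. Very recently, Kohlmeyer, Kruer, Howe, and Huffman \cite{KKHH} and then Granville with Claude \cite{Gr} proved the conjecture of Erd\H{o}s \cite{Er} that there are $x^{1-o(1)}$ Carmichael numbers up to $x$.

These constructions multiply together a great many primes, each of size $n^{o(1)}$. Korselt's criterion allows much larger factors. If $n=rm$ is a Carmichael number and $r$ is prime, then $m\equiv1\pmod{r-1}$ and $m\neq1,r$, so
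\begin{equation}\label{trivial}
n\equiv r\pmod{r(r-1)},\qquad n>r^2.
\end{equation}
It is natural to expect that \eqref{trivial} is essentially the only obstruction. A typical prime $r$ would then divide a Carmichael number of size $r^{2+o(1)}$, and for $\theta<\frac12$ there would be $x^{1-\theta+o(1)}$ Carmichael numbers up to $x$ with a prime factor above $x^\theta$. We know of no published unconditional result in this direction for any $\theta>0$.

Here is the natural first attempt. Take an integer $L$ and a large supply of small primes $p\nmid L$ with $p-1\mid L$. If a product $m$ of distinct primes from this supply satisfies
\[m\equiv1\pmod{r-1},\qquad m\equiv r^{-1}\pmod L,\]
then $rm$ is a Carmichael number. Detecting the first congruence requires about $r$ characters. Square-root cancellation for each of them produces a solution only when $m$ exceeds $r^2$. Thus this attempt stops at $r=n^{1/3}$, even on the Generalized Riemann Hypothesis.

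To go further, we let $r$ vary and use the fact that the first congruence always asks for the same residue. Since $m$ is a product of small primes, it can be split into three factors of any sizes we like. Drappeau \cite{Dr} proved that such triple products are well distributed in a fixed residue class for most moduli up to $m^{3/5-\epsilon}$, apart from the contribution of characters of small conductor. His estimate saves only a small power, so it is useless for sparse sets. However, a recent theorem of OpenAI on smooth shifted primes \cite{O1} makes our set of products denser than any fixed negative power, while keeping $L=m^{o(1)}$.

It remains to deal with the characters of small conductor and with the size of $m$. Following Larsen \cite{La1}, we treat these together, by Fourier analysis of a random product with respect to the characters $\chi(m)m^{it}$. Some of these might be nearly constant on our supply of primes. We remove them with the device of \cite{Gr}, which we adapt to include the variable $t$: there are few such characters, and a short list of extra primes damps all of them at once. This leads to the following results.

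\begin{theorem}\label{main}
For every $0<\theta<\frac38$ there is $\delta>0$ such that, uniformly for $x^{1-\delta}\leq h\leq x$, the number of Carmichael numbers in $(x,x+h]$ with a prime factor greater than $x^\theta$ is $hx^{-\theta+o(1)}$ as $x\to\infty$. If $\theta<\frac13$, any positive $\delta<\frac{1-3\theta}{2}$ may be taken.
\end{theorem}

\begin{theorem}\label{least}
Let $\epsilon>0$, and let $a$ be a fixed non-zero integer.
\begin{enumerate}
\item Every sufficiently large prime $p$ divides a Carmichael number less than $p^{3+\epsilon}$.
\item Almost every prime $p$ divides a Carmichael number less than $p^{8/3+\epsilon}$.
\item For almost every prime $p$, there is a Carmichael number less than $p^{5/3+\epsilon}$ which is congruent to $a$ mod $p$.
\end{enumerate}
\end{theorem}

Here ``almost every'' refers to relative density in the primes. These theorems fall short of the full expectation, since the range $\frac38\leq\theta<\frac12$ remains open. The proofs rely on two recent preprints \cite{O1,O2}, whose results are quoted as Theorems \ref{smooth} and \ref{zerofree} below.

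\section{Preliminaries}
The letters $p$, $r$, and $\ell$ denote primes. We write $(a,b)$ and $[a,b]$ for the greatest common divisor and least common multiple, $\phi$ for Euler's function, and $P^+(n)$ for the largest prime factor of $n$. The character of conductor one counts as primitive and is denoted by $1$.

\begin{theorem}[\cite{O1}]\label{smooth}
For every fixed $\alpha>0$, there are at least $Y^{1-o(1)}$ primes $p\in(2Y,5Y]$ with $P^+(p-1)\leq Y^\alpha$.
\end{theorem}

\begin{theorem}[\cite{O2}]\label{zerofree}
No Dirichlet $L$-function has a zero with real part greater than $\frac78$.
\end{theorem}

We use Theorem \ref{zerofree} only through the following standard consequence.

\begin{lemma}\label{primesum}
Let $w$ be a fixed smooth function with compact support in $(0,\infty)$. For any character $\chi$ mod $f$, real $t$, and $Y\geq2$,
\[\sum_p w\Big(\frac pY\Big)\chi(p)p^{it}\log p\ll\frac{\mathbf 1_{\chi\text{ principal}}\,Y}{(1+|t|)^2}+Y^{7/8}\log\big(f(2+|t|)\big).\]
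\end{lemma}
\begin{proof}
Passing to the primitive character which induces $\chi$ changes the sum by $O(\log f)$, and including prime powers changes it by $O(\sqrt Y)$. Let $\tilde w$ be the Mellin transform of $w$. By the explicit formula, the new sum is
\[\mathbf 1_{\chi\text{ principal}}\,\tilde w(1+it)Y^{1+it}-\sum_z\tilde w(z+it)Y^{z+it}+O\big(\log(f(2+|t|))\big),\]
where $z$ runs over the non-trivial zeros. The function $\tilde w$ decays rapidly in vertical strips, and $O(\log(f(2+|v|)))$ zeros have $|\Im z-v|\leq1$. The lemma now follows from Theorem \ref{zerofree}.
\end{proof}

We also need the mean value theorem \cite[Theorem 6.4]{Mo}: for $U\geq1$,
\begin{equation}\label{mvt}
\sum_{\chi\bmod Q}\int_{-U}^U\Big|\sum_{n\leq N}c_n\chi(n)n^{it}\Big|^2dt\ll(QU+N)\sum_{n\leq N}|c_n|^2.
\end{equation}
The last ingredient is Drappeau's estimate, which rests on the bounds of Deshouillers and Iwaniec for sums of Kloosterman sums \cite{DI}. Let
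\[\mathfrak u_D(n;q)=\mathbf 1_{n\equiv1\ (\mathrm{mod}\ q)}-\frac1{\phi(q)}\sum_{\substack{\chi\bmod q\\ \operatorname{cond}\chi\leq D}}\chi(n).\]

\begin{theorem}[{\cite[Th\'eor\`eme 3]{Dr}; see also \cite{DGS}}]\label{triple}
For every $\epsilon>0$ there is $\delta_0>0$ with the following property. Let $M,N,K,R\geq1$ and $Z=MNK$, and suppose that
\[Z^\epsilon\leq N,\qquad NK\leq Z^{2/3-5\epsilon},\qquad K\leq Z^{-\epsilon}M,\qquad M\leq R\leq Z^{-\epsilon}NK,\]
\[N^2K^3\leq Z^{1-\epsilon}R,\qquad N^5K^2\leq Z^{2-\epsilon},\qquad N^4K^3\leq Z^{2-\epsilon}.\]
Let $\alpha,\beta,\gamma$ be complex sequences bounded by $1$ and supported on $(M,2M]$, $(N,2N]$, and $(K,2K]$, respectively. Let $a_1,a_2$ be coprime integers with $0<|a_1|,|a_2|\leq Z^{\delta_0}$. Then, with $D=Z^\epsilon$,
\[\sum_{\substack{R<q\leq2R\\(q,a_1a_2)=1}}\Big|\sum_{n_1,n_2,n_3}\alpha_{n_1}\beta_{n_2}\gamma_{n_3}\,\mathfrak u_D(n_1n_2n_3a_2\overline{a_1};q)\Big|\ll_\epsilon Z^{1-\delta_0},\]
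where $\overline{a_1}$ is the inverse of $a_1$ mod $q$.
\end{theorem}

\section{Choosing Primes}
Fix $u\geq1000$, let $X$ be large in terms of $u$, and set
\[Y=(\log X)^u,\qquad k=\Big\lfloor\frac{\log X}{\log Y}\Big\rfloor.\]
Thus $Y^k=X^{1+o(1)}$ and $5^k=X^{o(1)}$. Let $B\leq X$ be a positive integer whose prime factors we wish to avoid. We will take $B=1$ except in the first part of Theorem \ref{least}.

By Theorem \ref{smooth} with $\alpha=\frac1{2u}$, there are $Y^{1-o(1)}$ primes $p\in(2Y,5Y]$ with $P^+(p-1)\leq\sqrt{\log X}$. For some $Y_0\in[2Y,5Y]$, a proportion $\gg1/\log X$ of them satisfy
\begin{equation}\label{narrow}
Y_0<p\leq Y_0\Big(1+\frac1{\log X}\Big).
\end{equation}
At most $\log X$ of these divide $B$. From the others we form disjoint sets $\mathbf P_1,\ldots,\mathbf P_k$ with
\begin{equation}\label{size}
|\mathbf P_i|\geq Y^{1-3/u},\qquad\text{so that}\qquad\prod_{i=1}^k|\mathbf P_i|\geq X^{1-3/u+o(1)}.
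\end{equation}
For a primitive character $\xi$ and a real number $t$, let
\[F_i(\xi,t)=\frac1{|\mathbf P_i|}\sum_{p\in\mathbf P_i}\xi(p)p^{it}.\]
A \emph{frequency} is a pair $(\xi,t)$ with $\operatorname{cond}\xi\leq X$ and $|t|\leq X$. It is \emph{resonant} if $|F_i(\xi,t)|>Y^{-1/20}$ for some $i$. We measure sets of frequencies by counting measure in $\xi$ and Lebesgue measure in $t$. The next two lemmas are versions of (2.2) and (2.3) of \cite{Gr} for these pairs.

\begin{lemma}\label{few}
The resonant frequencies have measure at most $Y$.
\end{lemma}
\begin{proof}
Fix $i$. Among the frequencies with $|F_i|>Y^{-1/20}$, take a maximal family $(\xi_j,t_j)$, $1\leq j\leq J$, such that $|t_j-t_{j'}|\geq1$ whenever $j\neq j'$ and $\xi_j=\xi_{j'}$. For suitable $c_j$ of absolute value $1$,
\[J|\mathbf P_i|Y^{-1/20}\leq\sum_{p\in\mathbf P_i}\Big|\sum_jc_j\xi_j(p)p^{it_j}\Big|.\]
Choose $w\geq0$ as in Lemma \ref{primesum} with $w=1$ on $[2,5]$. The character $\xi_j\overline{\xi_{j'}}$ has modulus at most $X^2$ and is principal only if $\xi_j=\xi_{j'}$. Hence the Cauchy--Schwarz inequality and Lemma \ref{primesum} give
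\[J^2|\mathbf P_i|Y^{-1/10}\leq\sum_pw\Big(\frac pY\Big)\Big|\sum_jc_j\xi_j(p)p^{it_j}\Big|^2\log p\ll JY+J^2Y^{7/8}\log X.\]
The left side is at least $J^2Y^{0.897}$, while $Y^{7/8}\log X\leq Y^{0.876}$. Therefore $J\ll Y^{0.103}$. By maximality, the frequencies with $|F_i|>Y^{-1/20}$ have measure at most $2J$. Summing over the $k\leq Y^{0.001}$ values of $i$ proves the lemma.
\end{proof}

Let $C\geq1$ be a sufficiently large absolute constant. We call the pairs $(1,t)$ with $|t|\leq C$ \emph{central}.

\begin{lemma}\label{damp}
Let $H=\lceil20\log Y\rceil$. There are distinct primes $\ell_1,\ldots,\ell_H$ in $(Y,2Y)$, none dividing $B$, such that
\[G(\xi,t)=\prod_{j=1}^H\frac{1+\xi(\ell_j)\ell_j^{it}}2\]
satisfies $\int|G|\leq Y^{-3}$, the integral being over the non-central resonant frequencies.
\end{lemma}
\begin{proof}
Fix a non-zero smooth function $w\geq0$ with compact support in $(1,2)$. Choose the $\ell_j$ independently, giving the prime $\ell$ probability proportional to $w(\ell/Y)\log\ell$. For a non-central frequency, let $z=\xi(\ell)\ell^{it}$. By Lemma \ref{primesum} and the prime number theorem, $|\mathbb Ez|\ll C^{-2}+Y^{-1/8}\log X$, so $|\mathbb Ez|\leq\frac18$. Thus
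\[\mathbb E\Big|\frac{1+z}2\Big|\leq\Big(\frac{1+\Re\,\mathbb Ez}2\Big)^{1/2}\leq\frac34.\]
By Lemma \ref{few}, the integral has expectation at most $Y(3/4)^H\leq Y^{-4}$. It therefore exceeds $Y^{-3}$ with probability at most $1/Y$. The probability that two of the $\ell_j$ coincide, or that one divides $B$, is $O((H^2+H\log X)Y^{-1}\log Y)=o(1)$. Hence a suitable choice exists.
\end{proof}

Fix these primes. Let $\Pi$ be the product of the $\ell_j$ and of all the primes in the sets $\mathbf P_i$, and let $L$ be the least common multiple of the numbers $p-1$ with $p\mid\Pi$. Then
\[\log L\ll\sqrt{\log X}\log Y+H\log Y,\qquad\text{so}\qquad L=X^{o(1)}.\]
The prime factors of $L$ are at most $Y$, while those of $\Pi$ lie in $(Y,5Y]$. In particular, $(L,\Pi)=1$.

\section{Building Carmichael Numbers}
Consider the random integer
\[m=gp_1p_2\cdots p_k,\]
where $g$ is a uniformly chosen divisor of $\ell_1\cdots\ell_H$, each $p_i$ is chosen uniformly from $\mathbf P_i$, and all choices are independent. Every value of $m$ is a square-free composite divisor of $\Pi$, and different choices give different values. By \eqref{narrow}, $\log m$ always lies within $O(\log^2Y)$ of $k\log Y_0=(1+o(1))\log X$. Let
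\[\Phi(\xi,t)=\mathbb E\big(\xi(m)m^{it}\big)=G(\xi,t)\prod_{i=1}^kF_i(\xi,t).\]
Fix a non-zero smooth function $V$ with $0\leq V\leq1$ and compact support in $(0,1)$. Let $\hat V(t)=\int V(v)e^{-itv}dv$. For $T\geq1$ and real $s$, we will use the weight
\begin{equation}\label{inversion}
W_s(m)=V\big(T(\log m-s)\big)=\frac1{2\pi T}\int_{-\infty}^\infty\hat V\Big(\frac tT\Big)e^{-ist}m^{it}\,dt.
\end{equation}
We first show that, below the square-root barrier, only the central frequencies matter. Case (b) follows the usual argument for smooth numbers in short intervals, as in \cite{So}.

\begin{lemma}\label{minor}
Let $1\leq T\leq X^{1/2}$, and let $\Xi$ be a set of primitive characters of conductor at most $X$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $|\Xi|T\leq X^{1/25}$.
\item[(b)] The conductors all divide an integer $Q$ with $(Q,\Pi)=1$ and $QT\leq X^{1/2-\sigma}$, where $0<\sigma<\frac12$ is fixed and $u\geq100/\sigma$.
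\end{enumerate}
Then
\[\sum_{\xi\in\Xi}\int^*\Big|\Phi(\xi,t)\hat V\Big(\frac tT\Big)\Big|\,dt\ll Y^{-3},\]
where the integral is over all real $t$ for which $(\xi,t)$ is not central.
\end{lemma}
\begin{proof}
In both cases $|\Xi|\leq X$, so the range $|t|>X$ contributes $O(X^{-1})$ by the rapid decay of $\hat V$. The resonant frequencies contribute $O(Y^{-3})$ by Lemma \ref{damp}. Since $Y$ is a power of $\log X$, it is enough to bound the contribution of the non-resonant frequencies by a negative power of $X$.

In case (a), this contribution is $\ll|\Xi|TY^{-k/20}\leq X^{-1/100+o(1)}$.

In case (b), let $j$ be the least integer with $Y^j\geq X^{1/2-\sigma}$, and put $A_1=F_1\cdots F_j$ and $A_2=F_{j+1}\cdots F_{2j}$. There are $k-2j=(2\sigma+o(1))k$ factors left over. Hence at a non-resonant frequency,
\[|\Phi|\leq X^{-\sigma/10+o(1)}\big(|A_1|^2+|A_2|^2\big).\]
Because $(Q,\Pi)=1$, we may replace each $\xi$ by the character it induces mod $Q$. Each $A_i$ is a Dirichlet polynomial of length at most $(5Y)^j$, and the squares of its coefficients sum to at most $Y^{-j(1-3/u)}$. For $n\geq0$, \eqref{mvt} therefore gives
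\[\sum_{\xi\in\Xi}\int_{|t|\leq2^nT}|A_i(\xi,t)|^2dt\ll\frac{2^nQT+(5Y)^j}{Y^{j(1-3/u)}}\leq2^nX^{2/u+o(1)}.\]
Summing over $n$ with the decay of $\hat V$, we obtain a total of at most $X^{2/u-\sigma/10+o(1)}$, which suffices.
\end{proof}

Next we find a range of $s$ in which $\Delta(s)=\mathbb E\,W_s(m)$ is not too small.

\begin{lemma}\label{window}
Fix $0<\kappa<\frac12$, let $u$ be large in terms of $\kappa$, and let $1\leq T\leq X^\kappa$. There is $s_0=(1+o(1))\log X$ such that
\[\Delta(s)\gg\frac1{T\log^2Y}\qquad\text{whenever}\qquad|s-s_0|\leq\frac1{\log X}.\]
\end{lemma}
\begin{proof}
The function $T\Delta(s)$ is non-negative and has integral $\int V\gg1$. It vanishes unless $s=k\log Y_0+O(\log^2Y)$. Hence $T\Delta(s_0)\gg(\log Y)^{-2}$ for some $s_0$ in this range. By \eqref{inversion} and Lemma \ref{minor}(b) with $Q=1$,
\[T\Delta(s)=\frac1{2\pi}\int_{-C}^C\hat V\Big(\frac tT\Big)\Phi(1,t)e^{-ist}\,dt+O(Y^{-3}).\]
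The integral has bounded derivative in $s$. For $|s-s_0|\leq1/\log X$ we thus have $T\Delta(s)=T\Delta(s_0)+O(1/\log X)$, and the lemma follows.
\end{proof}

We can now impose the congruences.

\begin{proposition}\label{key}
Let $0<\rho<\frac35$. There is $\kappa\in(0,\frac12)$ for which the following holds; if $\rho<\frac12$, any positive $\kappa<\frac12-\rho$ will do. Fix an integer $a\neq0$ and a sufficiently small $\eta>0$. Let $u$ be large in terms of $\rho,\kappa,\eta$, and let $X$ be sufficiently large. Let $1\leq T\leq X^\kappa$, and take $s_0$ from Lemma \ref{window}.

Then there is a set $\mathbf E$ of positive integers, empty if $\rho<\frac12$, with $\sum_{q\in\mathbf E}\frac1q\leq X^{-\kappa}$ and with the following property. Whenever
\begin{enumerate}
\item $X^{\rho-\eta}\leq q\leq X^{\rho+\eta}$, $(q,a\Pi)=1$, and $q\notin\mathbf E$,
\item $(b,L)=1$ and $b\equiv a\pmod{(q,L)}$,
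\item $|s-s_0|\leq1/\log X$,
\end{enumerate}
there are at least $X^{1-\eta}/(qT)$ composite divisors $m$ of $\Pi$ with
\[m\equiv a\pmod q,\qquad m\equiv b\pmod L,\qquad s<\log m<s+\frac1T.\]
\end{proposition}
\begin{proof}
We begin by fixing a cutoff $D$ for the conductors. If $\rho<\frac12$, take $D=X$. If $\rho\geq\frac12$, write $\rho=\frac35-2\sigma$ with $0<\sigma\leq\frac1{20}$. In this case let $\epsilon=\sigma/10$, take $\delta_0$ from Theorem \ref{triple}, and set
\[\kappa=\min\Big(\frac1{100},\frac{\delta_0}5\Big),\qquad Z=Y_0^k=X^{1+o(1)},\qquad D=Z^\epsilon.\]

Let $d=(q,L)$ and $Q=[q,L]$, and define
\[S=\mathbb E\big(W_s(m)\mathbf 1_{m\equiv a\ (\mathrm{mod}\ q)}\mathbf 1_{m\equiv b\ (\mathrm{mod}\ L)}\big).\]
Then $S=S_1+S_2$, where
\begin{align*}
S_1&=\frac1{\phi(q)\phi(L)}\sum_{\substack{\chi\bmod q\\\operatorname{cond}\chi\leq D}}\ \sum_{\psi\bmod L}\overline\chi(a)\overline\psi(b)\,\mathbb E\big(W_s(m)\chi(m)\psi(m)\big),\\
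S_2&=\frac1{\phi(L)}\sum_{\psi\bmod L}\overline\psi(b)\,\mathbb E\big(W_s(m)\psi(m)\,\mathfrak u_D(m\overline a;q)\big).
\end{align*}

We first evaluate $S_1$. Since $(Q,\Pi)=1$, we have $\chi(m)\psi(m)=\xi(m)$, where $\xi$ is the primitive character inducing $\chi\psi$. The homomorphism $(\chi,\psi)\mapsto\chi\psi$ to the characters mod $Q$ has a kernel of order $\phi(d)$. This kernel consists of the pairs for which $\chi$ and $\overline\psi$ are induced by the same character mod $d$. All these pairs occur in $S_1$, because $d\leq L\leq D$. Each has $\overline\chi(a)\overline\psi(b)=1$, because $a\equiv b\pmod d$. Any other $\xi$ arises from at most $\phi(d)$ pairs.

Let $\Xi$ be the set of $\xi\neq1$ which arise. Using $\phi(q)\phi(L)=\phi(d)\phi(Q)$ and \eqref{inversion}, we get
\[\big|\phi(Q)S_1-\Delta(s)\big|\leq\frac1{2\pi T}\sum_{\xi\in\Xi}\int_{-\infty}^\infty\Big|\Phi(\xi,t)\hat V\Big(\frac tT\Big)\Big|\,dt.\]
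If $\rho<\frac12$, then $QT\leq X^{\rho+\kappa+\eta+o(1)}$, so Lemma \ref{minor}(b) applies for small $\eta$ and large $u$. If $\rho\geq\frac12$, then $|\Xi|T\leq D^2LT\leq X^{1/50+o(1)}$, so Lemma \ref{minor}(a) applies. In either case the right side is $O(Y^{-3}T^{-1})$, and Lemma \ref{window} gives
\begin{equation}\label{S1}
S_1=(1+o(1))\frac{\Delta(s)}{\phi(Q)}\gg\frac1{qLT\log^2Y}.
\end{equation}

If $\rho<\frac12$, then $D\geq q$ and $S_2=0$. Suppose then that $\rho\geq\frac12$. Write $m'=p_1\cdots p_k$. By \eqref{inversion}, $|S_2|\leq E(q)$, where
\[E(q)=\frac1{2\pi T\phi(L)}\sum_{\psi\bmod L}\int_{-\infty}^\infty\Big|\hat V\Big(\frac tT\Big)\Big|\;\mathbb E_g\Big|\mathbb E_{m'}\big(\psi(m')(m')^{it}\,\mathfrak u_D(m'g\overline a;q)\big)\Big|\,dt.\]
This bound does not depend on $b$ or $s$, both of which will vary with $q$ in our application.

Divide the indices $1,\ldots,k$ into three groups of sizes
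\[k_1=\Big\lfloor\Big(\frac25+\sigma\Big)k\Big\rfloor,\qquad k_2=\Big\lfloor\frac k5\Big\rfloor,\qquad k_3=k-k_1-k_2,\]
and factor $m'=n_1n_2n_3$ accordingly. By \eqref{narrow}, $n_j$ lies in $(Y_0^{k_j},2Y_0^{k_j}]$. Put
\[M=Y_0^{k_1}=Z^{2/5+\sigma+o(1)},\quad N=Y_0^{k_2}=Z^{1/5+o(1)},\quad K=Y_0^{k_3}=Z^{2/5-\sigma+o(1)}.\]
Up to factors $Z^{o(1)}$,
\[NK=Z^{3/5-\sigma},\quad N^2K^3=Z^{8/5-3\sigma},\quad N^5K^2=Z^{9/5-2\sigma},\quad N^4K^3=Z^{2-3\sigma}.\]
Take $\eta<\sigma/2$. The range of $q$ is then covered by $O(\log X)$ intervals $(R,2R]$ with
\[Z^{3/5-5\sigma/2}\leq R\leq Z^{3/5-3\sigma/2}.\]
As $\sigma\leq\frac1{20}$ and $\epsilon=\sigma/10$, all the inequalities required by Theorem \ref{triple} hold for each such $R$.

For fixed $\psi$, $t$, and $g$, we apply that theorem with $a_1=a$ and $a_2=g$. These are coprime and of size $X^{o(1)}$. The three sequences are $\psi(n_j)n_j^{it}$ restricted to the possible values of $n_j$, and they are bounded by $1$ because the sets $\mathbf P_i$ are disjoint. The averages over $\psi$, $t$, and $g$ have bounded total mass. Hence by \eqref{size}, for large $u$,
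\[\sum_{\substack{X^{\rho-\eta}\leq q\leq X^{\rho+\eta}\\(q,a\Pi)=1}}E(q)\ll\frac{Z^{1-\delta_0}\log X}{\prod_i|\mathbf P_i|}\leq X^{3/u-\delta_0+o(1)}\leq X^{-4\kappa}.\]
Let $\mathbf E$ consist of the $q$ in this sum with $E(q)>X^{-2\kappa}/q$. Then $\sum_{q\in\mathbf E}1/q\leq X^{-\kappa}$. For the remaining $q$, we have $S_2=o(S_1)$ by \eqref{S1}, since $LT\log^2Y\leq X^{\kappa+o(1)}$.

In both cases, then, $S\gg(qLT\log^2Y)^{-1}$. No value of $m$ has probability greater than $\prod_i|\mathbf P_i|^{-1}$, and $0\leq W_s\leq1$. So at least $X^{1-3/u+o(1)}/(qT)$ values of $m$ contribute to $S$. Taking $u>3/\eta$ finishes the proof.
\end{proof}

We will mostly use the proposition in the following way. Let $r>5Y$ be prime, and take
\begin{equation}\label{choice}
q=r-1,\qquad a=1,\qquad b\equiv r^{-1}\pmod L.
\end{equation}
Condition 2 holds automatically, since $r\equiv1\pmod{(q,L)}$. If $m$ is one of the integers provided by the proposition, then $rm$ is square-free and congruent to $1$ modulo both $r-1$ and $L$. As $p-1\mid L$ for every $p\mid m$, Korselt's criterion shows that $rm$ is a Carmichael number. Its largest prime factor is $r$.

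We also need Condition 1 to hold for most $r$. Suppose that $I\subset[R/2,2R]$ is an interval of length at least $R/\log X$, and that $r-1$ lies in $[X^{\rho-\eta},X^{\rho+\eta}]$ for all $r\in I$. The prime number theorem shows that $I$ contains $(1+o(1))|I|/\log R$ primes. By the Brun--Titchmarsh inequality, the proportion of them with $(r-1,\Pi)>1$ is
\[\ll\sum_{Y<\ell\leq5Y}\frac1\ell\ll\frac1{\log Y}.\]
At most $2RX^{-\kappa}$ of them have $r-1\in\mathbf E$. Therefore
\begin{equation}\label{most}
q=r-1\text{ satisfies Condition 1 for a proportion }1-o(1)\text{ of the primes }r\in I.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho=\frac\theta{1-\theta}$, which is less than $\frac35$, and take $\kappa$ from Proposition \ref{key}. Let $\delta$ be any positive number less than both $(1-\theta)\kappa$ and $\frac12-\theta$. When $\theta<\frac13$, we have $(1-\theta)(\frac12-\rho)=\frac{1-3\theta}2$, so every value of $\delta$ claimed in the theorem is allowed.

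By \eqref{trivial}, the number we wish to estimate is at most
\[\sum_{x^\theta<r\leq\sqrt{2x}}\Big(\frac h{r(r-1)}+1\Big)\ll hx^{-\theta}+\sqrt x\ll hx^{-\theta}.\]

For the lower bound, let $\eta>0$ be small, and set
\[X=x^{1-\theta-\eta/4},\qquad T=\frac{2x}h.\]
Then $1\leq T\leq X^\kappa$. Consider the primes $r$ for which $s=\log(x/r)$ satisfies $|s-s_0|\leq1/\log X$. They lie in an interval of length at least $R/\log X$ around
\[R=xe^{-s_0}=x^{\theta+\eta/4+o(1)}.\]
In particular, $r>x^\theta$. Also,
\[\frac{\log R}{\log X}=\rho+\frac{\eta/4}{(1-\theta)(1-\theta-\eta/4)}+o(1),\]
and the middle term is less than $\frac34\eta$ because $1-\theta>\frac58$ and $\eta$ is small. By \eqref{most}, the proposition applies, with the choices \eqref{choice}, to $\gg R/\log^2x$ of these primes.

Each of them gives at least $X^{1-\eta}/(rT)$ Carmichael numbers $n=rm$ with
\[x<n<xe^{h/2x}\leq x+h.\]
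Different primes $r$ give different numbers, since $r=P^+(n)$. The total is
\[\gg\frac{X^{1-\eta}}{T\log^2x}\geq hx^{-\theta-2\eta}.\]
As $\eta$ can be arbitrarily small and $\delta$ does not depend on it, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{least}]
In each part we apply Proposition \ref{key} with $T=1$ and $s=s_0$, so that $m=X^{1+o(1)}$.

For the first part, choose $\rho<\frac12$ with $1/\rho<2+\epsilon$. Given a large prime $p$, take $X=p^{1/\rho}$ and $B=p-1$. Then $(p-1,\Pi)=1$ by construction, and $\mathbf E$ is empty. The choices \eqref{choice} with $r=p$ give a Carmichael number $pm=p^{1+1/\rho+o(1)}<p^{3+\epsilon}$.

For the other two parts, it is enough to consider primes $p\in(P,2P]$ with $P$ large. Choose $\rho<\frac35$ with $1/\rho<\frac53+\epsilon$, and take $X=P^{1/\rho}$. By \eqref{most}, the choices \eqref{choice} with $r=p$ are allowed for a proportion $1-o(1)$ of these primes. They give a Carmichael number $pm<p^{8/3+\epsilon}$.

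Finally, take $q=p$ and $b=1$, with the given value of $a$. Here $(p,aL\Pi)=1$, so the conditions hold unless $p$ is one of at most $2PX^{-\kappa}$ elements of $\mathbf E$. The resulting $m$ is a composite divisor of $\Pi$ which is $1$ mod $L$, and so it is itself a Carmichael number. It is congruent to $a$ mod $p$ and less than $p^{5/3+\epsilon}$.
\end{proof}

The exponent $\frac38$ comes entirely from the exponent $\frac35$ in Theorem \ref{triple}. A power-saving estimate of the same shape for moduli up to $Z^{\vartheta-\epsilon}$ would give Theorem \ref{main} for $\theta<\frac\vartheta{1+\vartheta}$. Pascadi \cite{Pa} has reached $\vartheta=\frac58$ for smooth numbers, which suggests $\frac5{13}$, but we have not carried out this substitution. To cover all $\theta<\frac12$ in this way, one would need $\vartheta=1$.

\end{document}
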